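\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\ph}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal convexity for the Hamiltonian of the landslide flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Mondello and Schlenker proved that the Hamiltonian $F$ of the landslide flow is Weil--Petersson convex in each of its two variables. We give a sharp form of their theorem. We bound the Hessian from below with optimal constants, and deduce that $\sqrt{F-\min F}$ is strictly convex in each variable. The exponent $1/2$ cannot be lowered. The function $F$ is not jointly convex, and we find the best constant by which joint convexity fails. However, if $F=(\min F)\cosh\rho$, then $\log\tanh(\rho/4)$ is jointly plurisubharmonic, and the factor $1/4$ is optimal.
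\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Throughout, $S$ is a closed oriented surface of genus at least $2$, and $A=2\pi|\chi(S)|$ is the area of its hyperbolic metrics. The Teichm\"uller space $\cT$ of $S$ carries its usual complex structure $J$ and the Weil--Petersson metric $g_{WP}$. Hessians and convexity refer to $g_{WP}$ on $\cT$, and to the product metric on $\cT\times\cT$. Tangent vectors to $\cT$ are written as harmonic Beltrami differentials $\nu$, with $g_{WP}(\nu,\nu)=\int_S|\nu|^2da_h$.

\subsection{Length functions and the landslide Hamiltonian}

The earthquake flow along a measured lamination $\lambda$ is generated by a multiple of the length function $\ell_\lambda$. The following properties of this function are known.
\begin{enumerate}
\item It is convex \cite{wolpert87,wolf}.
\item More precisely, $\Hess\ell_\lambda(\nu,\nu)\geq\frac13\int_\lambda|\nu|^2$, see \cite{wolf}.
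\item The function $\sqrt{\ell_\lambda}$ is convex, and $-1/\ell_\lambda$ is plurisubharmonic \cite{wolpert08}.
\end{enumerate}

The landslide flow of Bonsante, Mondello and Schlenker \cite{cyclic} is a circle action on $\cT\times\cT$, which degenerates to an earthquake flow when one of the two metrics tends to a lamination. They showed in \cite[Theorem 1.3]{cyclic2} that its Hamiltonian is, up to a constant factor,
$$F(h,h^\star)=\int_S\tr(b)\,da_h~.$$
Here $b$ is the Labourie operator of $(h,h^\star)$, which describes the minimal Lagrangian map between the two metrics (see Section \ref{ssc:center}). The function $F$ is symmetric, and its minimum $2A$ is attained exactly on the diagonal. Their convexity theorem \cite[Theorem 1.4]{cyclic2} extends point (1) to $F$:
\begin{equation}\label{eq:bms}
\Hess F(\bullet,h^\star)\geq 2g_{WP}~.
\end{equation}

The uniqueness questions raised in \cite{cyclic2} on smooth grafting and on fixed points of landslides were recently answered in \cite{schlenker} and \cite{pss}. As far as we know, \eqref{eq:bms} has not been improved, and the behavior of $F$ when both metrics vary has not been determined. Those are the two problems treated here.

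\subsection{A sharp bound on the Hessian}

The right-hand side of \eqref{eq:bms} does not depend on $h^\star$, so it disappears when $F$ is rescaled to converge to a length function. Our main result supplies the missing term. Recall that $\tr b\geq2$.

\begin{theorem}\label{tm:hess}
Let $h,h^\star\in\cT$, let $b$ be their Labourie operator, and let $\nu$ be a harmonic Beltrami differential on $(S,h)$. Then
$$\Hess F(\bullet,h^\star)(\nu,\nu)\geq 2g_{WP}(\nu,\nu)+\frac12\int_S(\tr b-2)|\nu|^2da_h~,$$
with equality if and only if $\nu=0$ or $h=h^\star$. In every genus, the coefficient $1/2$ cannot be replaced by a larger one.
\end{theorem}

This bound is exactly what is needed to take a square root.

\begin{theorem}\label{tm:sqrt}
For all $h^\star\in\cT$, the function $\sqrt{F(\bullet,h^\star)-2A}$ is strictly convex on $\cT$. Given $C\geq-2A$ and $p>0$, the function $(F(\bullet,h^\star)+C)^p$ is convex for all $h^\star$ if and only if $p\geq1/2$.
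\end{theorem}

\subsection{The Hamiltonian is not jointly convex}

Since the flow lives on $\cT\times\cT$, it is natural to ask whether $F$ is convex there. This would mean that \eqref{eq:mixed} below holds with the constant $1$.

\begin{theorem}\label{tm:joint}
The function $F$ is not convex on $\cT\times\cT$, and some of its sublevel sets are not convex. At every point, if $v$ and $v^\star$ are tangent to the first and to the second factor respectively, then
\begin{equation}\label{eq:mixed}
|\Hess F(v,v^\star)|\leq 2\sqrt{\Hess F(v,v)\,\Hess F(v^\star,v^\star)}~.
\end{equation}
In every genus, the constant $2$ is optimal.
\end{theorem}

\subsection{The Hamiltonian is jointly plurisubharmonic}

The complex counterpart of joint convexity does hold, in a strong form. Define $\rho:\cT\times\cT\to[0,\infty)$ by $F=2A\cosh\rho$, and give $\cT\times\cT$ the product complex structure.

\begin{theorem}\label{tm:psh}
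The function $\log\tanh(\rho/4)$ is plurisubharmonic on $\cT\times\cT$, and $\log\tanh(\rho/2)$ is plurisubharmonic in each variable separately. Both properties are strict off the diagonal. In every genus, neither $1/4$ nor $1/2$ can be replaced by a larger number.
\end{theorem}

In particular $F$ and $\log(F-2A)$ are plurisubharmonic on $\cT\times\cT$, since they are convex increasing functions of $\log\tanh(\rho/4)$. When $h^\star$ tends to $\lambda$, Theorems \ref{tm:sqrt} and \ref{tm:psh} give back Wolpert's statements in point (3).

Results of a similar kind exist for the energy $E$ of harmonic maps from a fixed manifold to a varying hyperbolic surface. This function is convex \cite{yamada}, and Kim, Wan and Zhang \cite{kwz} proved that $E^{5/6}$ is convex and that $\log E$ is plurisubharmonic. They concern a fixed domain, whereas the conformal structure underlying a minimal Lagrangian map moves with both metrics.

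\subsection{Content of the paper}

Section 2 fixes the notations. In Section 3 we compute the full Hessian of $F$. When one metric is fixed this is the computation of \cite[Sections 3 and 5]{cyclic2}, and its main term is $\int_Su\tr(b)\,da_h$, where $u=2(2-\Delta_h)^{-1}|\nu|^2$.

Section 4 contains the key estimate. The pointwise bound $u\geq|\nu|^2/3$ behind point (2) would give the exponent $2/3$ in Theorem \ref{tm:sqrt}. To reach $1/2$, we bound $u$ below by a series involving all the derivatives of $\nu$. We then integrate this series by parts against the powers of an antiholomorphic section $\mu$ attached to the minimal Lagrangian map.

The convexity statements are deduced in Section 5, and plurisubharmonicity in Section 6. All the claims of optimality, and the failure of joint convexity, are proved in Section 7.

\section{Notations and background material}

\subsection{Metrics as closed $1$-forms}\label{ssc:forms}

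We use a formalism close to that of the self-duality equations \cite{hitchin}. Fix a hyperbolic metric $h$, with area form $da$. Let $L$ be $TS$ considered as a Hermitian line bundle, so that $\bar L=L^{-1}$, and let $\nabla$ be the Levi-Civita connection. The curvature of $L^n$ is $in\,da$.

A \emph{coframe} is an $L$-valued $1$-form $\xi$ which is an orientation-preserving isomorphism $TS\to L$. It defines a metric $|\xi|^2$, with area form $da_\xi=\frac1{2i}\bar\xi\wedge\xi$. There is a unique unitary connection on $L$ for which $\xi$ is closed, namely the Levi-Civita connection of $|\xi|^2$. We call $\theta$ the tautological coframe, so that $|\theta|^2=h$. Unless otherwise stated, ``closed'' refers to $d^\nabla$.

Let $\xi$ be a closed coframe. For a section $s$ of $L^n$ we write $\nabla s=(\partial_\xi s)\xi+(\db_\xi s)\bar\xi$, where $\partial_\xi s$ and $\db_\xi s$ are sections of $L^{n-1}$ and $L^{n+1}$. Applying $d^\nabla$ gives
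\begin{equation}\label{eq:comm}
\db_\xi\partial_\xi s-\partial_\xi\db_\xi s=\frac n2\,\frac{da}{da_\xi}\,s~.
\end{equation}
On functions, $4\partial_\xi\db_\xi$ is the Laplacian of $|\xi|^2$. If $Y$ is a section of $L$ and $W$ is a section of $L^{-1}$, the Stokes formula applied to $Y\bar\xi$ and $W\xi$ shows that
\begin{equation}\label{eq:stokes}
\int_S\partial_\xi Y\,da_\xi=\int_S\db_\xi W\,da_\xi=0~.
\end{equation}
For $\xi=\theta$ we write $\partial_h,\db_h,\Delta_h$.

Finally, $\Omega(\eta,\eta')=\int_S\Im(\bar\eta\wedge\eta')$ is a symmetric bilinear form on $L$-valued $1$-forms. If $\eta$ is closed then $\bar\eta\wedge\nabla Y=-d(\bar\eta Y)$, so that $\Omega(\eta,\nabla Y)=0$.

\subsection{Minimal Lagrangian maps and their center}\label{ssc:center}

Given two hyperbolic metrics $h,h^\star$, there is a unique diffeomorphism $m$ isotopic to the identity such that $m^*h^\star=h(b\bullet,b\bullet)$, with $b$ positive, $h$-self-adjoint, of determinant $1$ and satisfying $d^\nabla b=0$ \cite{labourie,schoen}. It is the minimal Lagrangian map, and $b$ is the Labourie operator. Both depend smoothly on the metrics, see \cite{cyclic2}.

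We choose $h^\star$ in its isotopy class so that $m$ is the identity. Then $\theta^\star=\theta\circ b$ is a closed coframe with $|\theta^\star|^2=h^\star$, and its area form is $da$. The closed coframe $\alpha=(\theta+\theta^\star)/2$ defines the conformal structure $c$ called the center of $(h,h^\star)$. We denote by $da_c$, $\partial$, $\db$, $\Delta$ the objects attached to $\alpha$, and set $\langle s,s'\rangle=\int_Ss\bar s'\,da_c$, with norm $\|\cdot\|$.

In an eigenbasis of $b$ we have $\theta=\xi_1+i\xi_2$ and $\theta^\star=k\xi_1+ik^{-1}\xi_2$. So $\alpha=\frac{1+k}2(\xi_1+ik^{-1}\xi_2)$ and $\theta-\alpha=\frac{1-k}{1+k}\bar\alpha$. There is therefore a section $\mu$ of $L^2$ such that
$$\theta=\alpha+\mu\bar\alpha~,\qquad\theta^\star=\alpha-\mu\bar\alpha~,\qquad x:=|\mu|^2<1~.$$
It follows that
\begin{equation}\label{eq:wedge}
da=(1-x)da_c~,\qquad\bar\theta\wedge\theta^\star=i\tr(b)\,da=2i(1+x)da_c~,\qquad\theta\wedge\theta^\star=4i\mu\,da_c~.
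\end{equation}
In particular $F=\Omega(\theta,\theta^\star)$. Setting $P=F-2A$, we also get
\begin{equation}\label{eq:P}
(\tr b-2)\,da=4x\,da_c~,\qquad P=4\|\mu\|^2~,\qquad\int_Sda_c=A+\frac P4~.
\end{equation}

Since $\mu\bar\alpha$ is closed, $\partial\mu=0$. Thus $\bar\mu$ is holomorphic for $c$, and $\mu$ has finitely many zeros unless $h=h^\star$. Away from the zeros we set $\sigma=\db\mu/\mu$. Using \eqref{eq:comm} we find
\begin{equation}\label{eq:bochner}
\db x=x\sigma~,\qquad\partial x=x\bar\sigma~,\qquad\partial\sigma=-(1-x)~.
\end{equation}
Exchanging $h$ and $h^\star$ replaces $\mu$ by $-\mu$ and leaves $\alpha$ unchanged.

\subsection{Harmonic Beltrami differentials}\label{ssc:harmonic}

A Beltrami differential on $(S,h)$ is a section $\nu$ of $L^2$. It is harmonic if $\partial_h\nu=0$, that is, if $\nu\bar\theta$ is closed. The complex structure $J$ is $\nu\mapsto i\nu$. Ahlfors \cite{ahlfors} proved that the coordinates on $\cT$ given by $\nu\mapsto[\,|\theta+\nu\bar\theta|^2]$, with $\nu$ harmonic, are normal for $g_{WP}$ at the origin. Hessians can thus be computed along the paths $t\mapsto t\nu$.

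Let $\theta_t=e^{f_t}(\theta+t\nu\bar\theta)$ be the coframe of the hyperbolic metric along such a path. The coframe $\theta+t\nu\bar\theta$ is closed and has area form $(1-t^2|\nu|^2)da$, so its curvature is $-(1-t^2|\nu|^2)^{-1}$. If $\Delta_t$ is its Laplacian, then $\Delta_tf_t=e^{2f_t}-(1-t^2|\nu|^2)^{-1}$. Hence $f_t=\frac{t^2}2u+O(t^3)$, where
\begin{equation}\label{eq:u}
(2-\Delta_h)u=2|\nu|^2~,\qquad\text{so that}\quad\int_Su\,da=\int_S|\nu|^2da~.
\end{equation}
At $t=0$ we therefore have $\dot\theta=\nu\bar\theta$ and $\ddot\theta=u\theta$, and the Levi-Civita connection of $\theta_t$ is $\nabla+O(t^2)$.

The same applies to $h^\star$. A tangent vector at $h^\star$ is a section $\nu^\star$ of $L^2$ such that $\nu^\star\bar\theta^\star$ is closed, and we define $u^\star$ by $(2-\Delta_{h^\star})u^\star=2|\nu^\star|^2$.

\subsection{Two results on degenerations}\label{ssc:degen}

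The following statements are used only in Section 7.

\smallskip\noindent(a) \cite[proof of Proposition 1.2]{cyclic2}. Suppose that $t_n\to0$ and that the length spectra of $h_n^\star$, multiplied by $t_n$, converge to the intersection numbers with a non-zero measured lamination $\lambda$. Then $t_nF(h,h_n^\star)\to\ell_\lambda(h)$ for all $h\in\cT$.

\smallskip\noindent(b) \cite[Section 1.2]{wolpert08}, see also \cite{riera}. Let $\ell$ be the length function of a simple closed curve. Then $g_{WP}(\grad\ell,\grad\ell)\geq\frac2\pi\ell$ and, uniformly on the set where $\ell\leq1$,
$$2\ell\Hess\ell(v,v)=d\ell(v)^2+3\,d\ell(Jv)^2+O\big(\ell^3g_{WP}(v,v)\big)~.$$

\section{First and second order computations}

Let $G=(2+2x-\Delta)^{-1}$. It is a real, positive, self-adjoint operator on $L^2(S,da_c)$.

\begin{prop}\label{pr:variation}
Let $v=(\nu,\nu^\star)$ be tangent to $\cT\times\cT$ at $(h,h^\star)$, and let $\ph=(\nu+\nu^\star)\bar\mu$, a complex function on $S$. Then
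\begin{align}
dF(v)&=4\Re\langle\nu-\nu^\star,\mu\rangle~,\label{eq:first}\\
\Hess F(v,v)&=\int_S\big(u+u^\star-2\Re(\nu\bar\nu^\star)\big)\tr(b)\,da+16\langle\Im\ph,G\Im\ph\rangle~.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
Let $\theta_t,\theta^\star_t$ be the families of Section \ref{ssc:harmonic}. Their derivatives $\eta=\nu\bar\theta$ and $\eta^\star=\nu^\star\bar\theta^\star$ at $t=0$ are closed. Let $m_t$ be the minimal Lagrangian map from $|\theta_t|^2$ to $|\theta_t^\star|^2$, and $b_t$ its Labourie operator. There is a unique unitary automorphism $\Phi_t$ of $L$ covering $m_t$ such that $\Phi_t^*\theta_t^\star=\theta_t\circ b_t$. We have $\Phi_0=\mathrm{id}$, and the value of $F$ at time $t$ is $F_t=\Omega(\theta_t,\Phi_t^*\theta_t^\star)$.

An infinitesimal unitary automorphism of $L$ is the sum of the horizontal lift of a vector field $Z$ and of a rotation by a real function $r$. It acts on a closed $L$-valued form $\beta$, and on the connection, by
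\begin{equation}\label{eq:gauge}
\delta\beta=\nabla(\beta(Z))+ir\beta~,\qquad\delta\nabla=i(\iota_Zda-dr)~.
\end{equation}
If $\beta'$ is also closed, it follows that
\begin{equation}\label{eq:pair}
\Omega(\beta',\delta\beta)=\int_Sr\,\Re(\bar\beta'\wedge\beta)~.
\end{equation}
By \eqref{eq:wedge} this vanishes for $(\beta',\beta)=(\theta,\theta^\star)$. The same argument applies at every time $t$ to the pair $(\theta_t,\Phi_t^*\theta^\star_t)$. So the variation of $\Phi_t$ does not contribute to the first derivative of $F_t$:
\begin{equation}\label{eq:envelope}
\dot F_t=\Omega(\dot\theta_t,\Phi_t^*\theta_t^\star)+\Omega(\theta_t,\Phi_t^*\dot\theta_t^\star)~.
\end{equation}
Again by \eqref{eq:wedge},
\begin{equation}\label{eq:source}
\bar\eta\wedge\theta^\star+\bar\theta\wedge\eta^\star=4i(\bar\nu\mu-\nu^\star\bar\mu)\,da_c~.
\end{equation}
Integrating the imaginary part gives \eqref{eq:first}. The real part is $4\Im\ph\,da_c$.

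From now on $(Z,r)$ is the derivative of $\Phi_t$ at $t=0$. We differentiate \eqref{eq:envelope} and use \eqref{eq:pair} and \eqref{eq:source} to get
\begin{equation}\label{eq:ddF}
\ddot F_0=\Omega(u\theta,\theta^\star)+\Omega(\theta,u^\star\theta^\star)+2\Omega(\eta,\eta^\star)+4\int_Sr\Im\ph\,da_c~.
\end{equation}
By \eqref{eq:wedge}, the first three terms add up to the integral in \eqref{eq:second}.

It remains to find $r$. The Codazzi equation for $b_t$ says that $\theta_t$ and $\Phi_t^*\theta_t^\star$ have the same Levi-Civita connection. Those of $\theta_t$ and $\theta^\star_t$ are $\nabla+O(t^2)$, so \eqref{eq:gauge} gives $dr=\iota_Zda$. With $z=\alpha(Z)$ this reads $(1-x)z=-2i\db r$.

Let $Y=\theta^\star(Z)=z-\mu\bar z$. The coefficient of $\bar\alpha$ in $2\Re(\bar\theta Y)$ is $Y+\mu\bar Y=(1-x)z$. Therefore $\Re(\bar\theta Y)=i(\partial r)\alpha-i(\db r)\bar\alpha$, and
$$\Re(\bar\theta\wedge\nabla Y)=-d\Re(\bar\theta Y)=\Delta r\,da_c~.$$
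Since $b_t$ is self-adjoint, $\Re(\bar\theta_t\wedge\Phi_t^*\theta_t^\star)=0$ for all $t$. The derivative at $t=0$ is
$$0=\Re\big(\bar\eta\wedge\theta^\star+\bar\theta\wedge(\eta^\star+\nabla Y+ir\theta^\star)\big)=\big(4\Im\ph+\Delta r-2(1+x)r\big)da_c~.$$
So $r=4G\Im\ph$, and \eqref{eq:ddF} becomes \eqref{eq:second}.
\end{proof}

\section{An integral estimate on $u$}

In this section $\nu$ is a harmonic Beltrami differential on $(S,h)$ and $u$ is given by \eqref{eq:u}. Our goal is the following inequality.

\begin{prop}\label{pr:key}
For every $h^\star\in\cT$,
$$\int_Sxu\,da_c\geq\frac12\int_Sx|\nu|^2da_c~.$$
The inequality is strict if $\nu\neq0$ and $h\neq h^\star$.
\end{prop}

\subsection{The derivatives of $\nu$}

Define sections $a_n$ of $L^{-n-2}$ by $a_{-1}=0$, $a_0=\bar\nu$, and $a_{n+1}=\frac2{n+1}\partial_ha_n$ for $n\geq0$. We have $\db_ha_0=0$, and an induction based on \eqref{eq:comm} shows that $\db_ha_n=-\frac{n+3}2a_{n-1}$. In other words,
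\begin{equation}\label{eq:jets}
\nabla a_n=\frac{n+1}2\,a_{n+1}\theta-\frac{n+3}2\,a_{n-1}\bar\theta~.
\end{equation}

\begin{lemma}\label{lm:series}
At every point of $S$,
$$u\geq\sum_{n\geq0}\frac{8|a_n|^2}{(n+1)^2(n+2)(n+3)^2}~.$$
\end{lemma}

\begin{proof}
By \eqref{eq:jets},
$$\Delta_h|a_n|^2=(n+1)^2|a_{n+1}|^2+(n+3)^2|a_{n-1}|^2-\big((n+1)(n+4)+n(n+3)\big)|a_n|^2~.$$
Set $w_n=\frac{6|a_n|^2}{(n+1)(n+2)(n+3)}$ for $n\geq0$ and $w_{-1}=0$. Then $w_0=|\nu|^2$, and
$$\Delta_hw_n=(n+1)(n+4)(w_{n+1}-w_n)-n(n+3)(w_n-w_{n-1})~.$$
The series in the statement is $\sum c_nw_n$, where $c_n=\frac4{3(n+1)(n+3)}$. Let $t_{-1}=0$ and, for $n\geq0$,
$$t_n=(n+1)(n+4)(c_n-c_{n+1})=\frac43\Big(\frac1{n+2}+\frac1{n+3}\Big)~.$$
The number $2c_n+t_n-t_{n-1}$ equals $2$ for $n=0$ and vanishes for $n\geq1$. If $U_N=\sum_{n=0}^N(c_n-c_{N+1})w_n$, a summation by parts therefore gives
$$(2-\Delta_h)U_N=2w_0-2c_{N+1}\sum_{n=0}^Nw_n-t_Nw_{N+1}\leq2|\nu|^2~.$$
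By the maximum principle, $U_N\leq u$. As $N\to\infty$, $U_N$ increases to $\sum c_nw_n$.
\end{proof}

The first term of the series is $\frac49|\nu|^2$, which is less than we need. To use the other terms we separate even and odd indices. For $j\geq0$ put
$$e_j=\frac{a_{2j}}{j+1}~,\qquad o_j=\frac{a_{2j+1}}{(j+1)(j+2)}~,\qquad k_j=2j+3~,\qquad q_j=\frac2{(2j+1)^2}-\frac2{(2j+3)^2}~.$$
Lemma \ref{lm:series} becomes
\begin{equation}\label{eq:series}
4u\geq\sum_{j\geq0}\Big(q_j|e_j|^2+\frac2{k_j}|o_j|^2\Big)~.
\end{equation}
In particular $\sup_S|e_j|$ and $\sup_S|o_j|$ grow at most polynomially in $j$.

By \eqref{eq:jets}, $\nabla e_0=o_0\theta$ and $\nabla o_j=e_{j+1}\theta-e_j\bar\theta$. Substituting $\theta=\alpha+\mu\bar\alpha$, we obtain the derivatives with respect to the center:
\begin{equation}\label{eq:eo}
\partial e_0=o_0~,\qquad\db e_0=\mu o_0~,\qquad\db o_j=\mu e_{j+1}-e_j~.
\end{equation}

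\subsection{Proof of Proposition \ref{pr:key}}

We may suppose that $\mu\not\equiv0$. We will add to $x(4u-2|\nu|^2)$ terms of zero integral so as to make it non-negative pointwise. Let
$$\Psi(x)=\sum_{j\geq0}\frac{2x^j}{k_j^2}~,\qquad W_j=x\mu^jo_j\bar e_0~,\qquad V=\Psi(x)|e_0|^2\,\db x~.$$
The $W_j$ are smooth sections of $L^{-1}$, and $V$ is a smooth section of $L$.

We compute away from the zeros of $\mu$, where we set $y=\bar\sigma e_0$. Since $\db(x\mu^j)=(j+1)x\mu^j\sigma$, equations \eqref{eq:bochner} and \eqref{eq:eo} give
\begin{align*}
\db W_j&=x\Big[(\mu^{j+1}e_{j+1}-\mu^je_j)\bar e_0+\mu^jo_j\big(\bar o_0+(j+1)\bar y\big)\Big]~,\\
\partial V&=x\Big[(x\Psi)'|y|^2-(1-x)\Psi|e_0|^2+\Psi\big(o_0\bar y+\bar\mu\sigma e_0\bar o_0\big)\Big]~,
\end{align*}
where the prime is the derivative in $x$. As $\max_S|\mu|<1$, the series $\sum k_j^{-2}\db W_j$ converges uniformly on $S$. By \eqref{eq:stokes}, the function
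$$K=x(4u-2|\nu|^2)+\Re\Big(\partial V-\sum_{j\geq0}\frac4{k_j^2}\db W_j\Big)$$
has the same integral as $x(4u-2|\nu|^2)$ with respect to $da_c$.

We now apply \eqref{eq:series} and the inequality $|\bar\mu\sigma e_0|\leq|y|$. They give $K\geq x(\cE+\cO)$, with
\begin{align*}
\cE&=\sum_{j\geq0}\Big[q_j|e_j|^2-\frac4{k_j^2}\Re\big((\mu^{j+1}e_{j+1}-\mu^je_j)\bar e_0\big)\Big]-\big(2+(1-x)\Psi\big)|e_0|^2~,\\
\cO&=\sum_{j\geq0}\Big[\frac2{k_j}|o_j|^2-\frac4{k_j^2}\Re\big(\mu^jo_j(\bar o_0+(j+1)\bar y)\big)\Big]+(x\Psi)'|y|^2+\Psi\big(\Re(o_0\bar y)-|o_0||y|\big)~.
\end{align*}

\smallskip\noindent\emph{The even terms.} We have $q_0=16/9$, and $4k_{j-1}^{-2}-4k_j^{-2}=2q_j$ for $j\geq1$. Moreover $(1-x)\Psi=\frac29-\sum_{j\geq1}q_jx^j$. A summation by parts then shows that
\begin{align*}
\cE&=\Big(\frac{16}9+\frac49-2-\frac29\Big)|e_0|^2+\sum_{j\geq1}q_j\Big(|e_j|^2-2\Re(\mu^je_j\bar e_0)+x^j|e_0|^2\Big)\\
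&=\sum_{j\geq1}q_j\,|e_j-\bar\mu^je_0|^2\geq0~.
\end{align*}

\smallskip\noindent\emph{The odd terms.} For $j\geq1$ put $\epsilon_j=2x^j/k_j^3>0$ and $n_j=j^2+j-1$. We first record a numerical bound. The number $1+(j+2)^2/n_j$ equals $10$ for $j=1$, and is at most $21/5$ for $j\geq2$. Also $k^{-3}\leq\frac14\big((k-1)^{-2}-(k+1)^{-2}\big)$ for $k>1$, so that $\sum_{j\geq2}k_j^{-3}\leq1/144$. Hence
\begin{equation}\label{eq:number}
\sum_{j\geq1}\epsilon_j\Big(1+\frac{(j+2)^2}{n_j}\Big)\leq2\Big(\frac{10}{125}+\frac{21}{5\cdot144}\Big)=\frac{131}{600}<\frac29~.
\end{equation}

For $j\geq1$, completing the square in $o_j$ shows that the $j$-th bracket in $\cO$ is at least $-\epsilon_j|o_0+(j+1)y|^2$. We expand $\Psi$ and $(x\Psi)'=\sum_{j\geq0}2(j+1)x^j/k_j^2$, and collect the powers of $x$:
\begin{align*}
\cO\geq{}&\frac29\Big(|o_0|^2+|y|^2-\Re(o_0\bar y)-|o_0||y|\Big)\\
&+\sum_{j\geq1}\epsilon_j\Big((j+1)(j+2)|y|^2-|o_0|^2+\Re(o_0\bar y)-(2j+3)|o_0||y|\Big)~.
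\end{align*}
The total coefficient of $\Re(o_0\bar y)$ is $\sum\epsilon_j-\frac29$, which is negative by \eqref{eq:number}. So the inequality remains true if we replace $\Re(o_0\bar y)$ by $|o_0||y|$. With $X=|y|$ and $D=|o_0|-|y|$, we get
\begin{align*}
\cO&\geq\frac29D^2+\sum_{j\geq1}\epsilon_j\big(n_jX^2-2(j+2)XD-D^2\big)\\
&\geq\Big(\frac29-\frac{131}{600}\Big)D^2+\sum_{j\geq1}\epsilon_jn_j\Big(X-\frac{j+2}{n_j}D\Big)^2\geq0~.
\end{align*}

Thus $K\geq0$ outside a finite set, which proves the inequality. In the case of equality we must have $D=X=0$ outside this set, so that $o_0\equiv0$. Then $\bar\nu$ is a parallel section of $L^{-2}$, whose curvature does not vanish, and so $\nu=0$. \qed

\section{Convexity of $F$}

Here and in Section 6 we prove the positive assertions of the four theorems. The remaining ones are left to Section 7.

\begin{proof}[Proof of the inequality in Theorem \ref{tm:hess}]
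By \eqref{eq:P}, \eqref{eq:u} and Proposition \ref{pr:key},
\begin{equation}\label{eq:main}
\int_Su\tr(b)\,da=2\int_S|\nu|^2da+4\int_Sxu\,da_c\geq2\int_S|\nu|^2da+\frac12\int_S(\tr b-2)|\nu|^2da~,
\end{equation}
strictly unless $\nu=0$ or $h=h^\star$. We conclude by \eqref{eq:second} with $\nu^\star=0$, since $G$ is positive. If $h=h^\star$ then $\mu=0$ and equality holds.
\end{proof}

\begin{proof}[Proof of the convexity in Theorem \ref{tm:sqrt}]
Let $v=(\nu,0)$. By \eqref{eq:wedge} and \eqref{eq:P}, the lower bound in Theorem \ref{tm:hess} is equal to $2\|\nu\|^2$. If $h\neq h^\star$ and $\nu\neq0$, then \eqref{eq:first} and the Cauchy--Schwarz inequality give
$$dP(v)^2\leq16\|\mu\|^2\|\nu\|^2=4P\|\nu\|^2<2P\Hess P(v,v)~.$$
This means that the Hessian of $\sqrt{P(\bullet,h^\star)}$ is positive definite away from $h^\star$. Along a geodesic through $h^\star$, this function is continuous, has a minimum at $h^\star$, and is strictly convex on each side of it. So it is strictly convex there too.

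Finally, if $C\geq-2A$ and $p\geq1/2$, then $(F+C)^p$ is a convex increasing function of $\sqrt P$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mixed}]
Let $v=(\nu,0)$ and $v^\star=(0,\nu^\star)$. Polarizing \eqref{eq:second} gives
$$\Hess F(v,v^\star)=-\int_S\Re(\nu\bar\nu^\star)\tr(b)\,da+16\langle\Im(\nu\bar\mu),G\Im(\nu^\star\bar\mu)\rangle~.$$
By the Cauchy--Schwarz inequality, $|\Hess F(v,v^\star)|\leq\sqrt{N(\nu)N(\nu^\star)}$, where
$$N(\nu)=\int_S|\nu|^2\tr(b)\,da+16\langle\Im(\nu\bar\mu),G\Im(\nu\bar\mu)\rangle~.$$
The right-hand side of \eqref{eq:main} is at least $\frac12\int_S|\nu|^2\tr(b)\,da$. So \eqref{eq:second} shows that $N(\nu)\leq2\Hess F(v,v)$. Exchanging the two metrics gives $N(\nu^\star)\leq2\Hess F(v^\star,v^\star)$.
\end{proof}

\section{Plurisubharmonicity of $F$}

For a function $f$ on $\cT$ or on $\cT\times\cT$, set
$$\cL f(v)=\Hess f(v,v)+\Hess f(Jv,Jv)~,\qquad\cD f(v)=df(v)^2+df(Jv)^2~.$$
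The metric is K\"ahler, so $\cL f$ is four times the Levi form of $f$. For a function $\Lambda$ of one variable, $\cL(\Lambda\circ f)=\Lambda'\cL f+\Lambda''\cD f$.

Fix $h\neq h^\star$ and $v=(\nu,\nu^\star)$, and put $\zeta=\nu-\nu^\star$. We need a lower bound on $\|\zeta\|$, which comes from an argument of Bochner--Kodaira type.

\begin{lemma}\label{lm:dbar}
We have $\displaystyle\|\zeta\|^2\geq\frac{|\langle\zeta,\mu\rangle|^2}{\|\mu\|^2}+\|\ph\|^2-4\langle\ph,G\ph\rangle$.
\end{lemma}

\begin{proof}
The form $\nu\bar\theta-\nu^\star\bar\theta^\star=\zeta\bar\alpha+\ph\alpha$ is closed, so $\partial\zeta=\db\ph$. Recall also that $\partial\mu=0$. For any section $Y$ of $L$, integration by parts and \eqref{eq:comm} give
$$\langle\mu,\db Y\rangle=0~,\qquad\langle\zeta,\db Y\rangle=\langle\ph,\partial Y\rangle~,\qquad\|\db Y\|^2=\|\partial Y\|^2+\frac12\int_S(1-x)|Y|^2da_c~.$$
Let $\zeta_1$ be the component of $\zeta$ orthogonal to $\mu$. Then
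$$\|\zeta_1\|^2\geq2\Re\langle\zeta_1,\db Y\rangle-\|\db Y\|^2\geq\|\ph\|^2-\|\ph-\partial Y\|^2-\frac12\|Y\|^2~.$$
Choose $Y=-2\db g$, where $g-\frac12\Delta g=\ph$. Then $\ph-\partial Y=g$, and
$$\|\ph-\partial Y\|^2+\frac12\|Y\|^2=\|g\|^2+2\|\db g\|^2=\langle\ph,g\rangle=4\langle\ph,(4-2\Delta)^{-1}\ph\rangle~.$$
As self-adjoint operators, $0<2+2x-\Delta\leq4-2\Delta$. So the last quantity is at most $4\langle\ph,G\ph\rangle$.
\end{proof}

\begin{prop}\label{pr:levi}
If $h\neq h^\star$ and $v\neq0$, then
$$\cL P(v)>\Big(\frac1P+\frac\epsilon{P+4A}\Big)\cD P(v)~,$$
with $\epsilon=1/2$ in general, and with $\epsilon=1$ if $\nu=0$ or $\nu^\star=0$.
\end{prop}

\begin{proof}
Replacing $v$ by $Jv$ multiplies $\ph$ by $i$ and preserves $u$, $u^\star$ and $\nu\bar\nu^\star$. By \eqref{eq:second}, \eqref{eq:wedge}, \eqref{eq:P} and \eqref{eq:u},
\begin{align*}
\cL P(v)&=\int_S\Big[8x(u+u^\star)+4(1-x)(|\nu|^2+|\nu^\star|^2)-8(1+x)\Re(\nu\bar\nu^\star)\Big]da_c+16\langle\ph,G\ph\rangle\\
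&=8\int_Sx(u+u^\star)\,da_c+4\|\zeta\|^2-4\|\ph\|^2+16\langle\ph,G\ph\rangle~.
\end{align*}
By \eqref{eq:first}, $\cD P(v)=16|\langle\zeta,\mu\rangle|^2$. Lemma \ref{lm:dbar} and \eqref{eq:P} then show that the last three terms add up to at least $\cD P(v)/P$.

For the first term we apply Proposition \ref{pr:key} to each of the two metrics. We then use $|\nu|^2+|\nu^\star|^2\geq\epsilon|\zeta|^2$, the Cauchy--Schwarz inequality and \eqref{eq:P}:
$$8\int_Sx(u+u^\star)\,da_c>4\epsilon\int_Sx|\zeta|^2da_c\geq\frac{4\epsilon\,|\langle\zeta,\mu\rangle|^2}{A+P/4}=\frac{\epsilon\,\cD P(v)}{P+4A}~.\qedhere$$
\end{proof}

\begin{proof}[Proof of the plurisubharmonicity in Theorem \ref{tm:psh}]
We have $P=4A\sinh^2(\rho/2)$ and $P+4A=4A\cosh^2(\rho/2)$. For $\epsilon\in\{1/2,1\}$, write $\log\tanh(\epsilon\rho/2)=\Lambda_\epsilon(P)$. Then
$$\Lambda_1'=\frac{2A}{P(P+4A)}~,\qquad\Lambda_{1/2}'=\frac{\sqrt A}{P\sqrt{P+4A}}~.$$
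In both cases $\Lambda'_\epsilon>0$ and $\Lambda_\epsilon''/\Lambda_\epsilon'=-1/P-\epsilon/(P+4A)$. Off the diagonal, Proposition \ref{pr:levi} therefore gives $\cL(\Lambda_\epsilon\circ P)(v)>0$ for the relevant non-zero vectors $v$. The two functions are continuous with values in $[-\infty,0)$. They equal $-\infty$ on the diagonal, where the sub-mean value inequality is automatic.
\end{proof}

\section{Degeneration to the boundary and optimality}

\subsection{Iterating a Dehn twist}

Fix an essential simple closed curve $\gamma$, with length function $\ell$, and let $\tau$ be the Dehn twist along $\gamma$. It acts on $\cT$ as a holomorphic isometry. Set
$$F_n(h,h^\star)=\frac1nF(h,\tau^nh^\star)~.$$
The length of a closed curve $\gamma'$ for $\tau^nh^\star$ is $n\,\ell(h^\star)\,i(\gamma,\gamma')+O(1)$ as $n\to\infty$. By statement (a) of Section \ref{ssc:degen}, applied to $\lambda=\ell(h^\star)\gamma$,
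\begin{equation}\label{eq:limit}
F_n(h,h^\star)\longrightarrow\ell(h)\ell(h^\star)\qquad\text{for all }h,h^\star\in\cT~.
\end{equation}

We will test the limit at points $h_0$ where $\ell$ is small, in the direction $v=\ell\grad\ell/g_{WP}(\grad\ell,\grad\ell)$. By statement (b) we have $g_{WP}(v,v)=O(\ell)$, and
\begin{equation}\label{eq:test}
d\ell(v)=\ell~,\quad d\ell(Jv)=0~,\quad\Hess\ell(v,v)=\frac\ell2+O(\ell^3)~,\quad\Hess\ell(Jv,Jv)=\frac{3\ell}2+O(\ell^3)~.
\end{equation}
We denote by $(h_s)$ the geodesic starting from $h_0$ with velocity $v$, for $|s|$ small.

\subsection{The constants are optimal}

\begin{proof}[End of the proof of Theorem \ref{tm:sqrt}]
Suppose that $(F(\bullet,h^\star)+C)^p$ is convex for all $h^\star$. Then so is $(F_n(\bullet,h^\star)+C/n)^p$, and by \eqref{eq:limit} so is $\ell^p$. But \eqref{eq:test} gives
$$\Hess\ell^p(v,v)=p\,\ell^p\big(p-\tfrac12+O(\ell^2)\big)~.$$
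Letting $\ell(h_0)\to0$ shows that $p\geq1/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tm:hess}]
Suppose that the inequality holds with a coefficient $\kappa>1/2$. Since $\tr b\geq2$ we may assume that $\kappa<1$. For $w=(\nu,0)$ we then have $\Hess F(w,w)\geq\kappa\int_S|\nu|^2\tr(b)\,da$.

By \eqref{eq:wedge}, $4|\mu|\,da_c\leq\tr(b)\,da$. So \eqref{eq:first} gives
$$dF(w)^2\leq F\int_S|\nu|^2\tr(b)\,da\leq\kappa^{-1}F\Hess F(w,w)~.$$
Thus $F(\bullet,h^\star)^{1-\kappa}$ is convex for all $h^\star$, which contradicts Theorem \ref{tm:sqrt}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tm:joint}]
The function $s\mapsto\ell(h_s)\ell(h_{-s})$ is even. By \eqref{eq:test} its second derivative at $0$ is $-\ell^2+O(\ell^4)$. So if $\ell(h_0)$ is small enough, it has a strict local maximum at $0$. By \eqref{eq:limit} there are $s>0$ and $n$ such that
$$F(h_0,\tau^nh_0)>\max\big\{F(h_s,\tau^nh_{-s}),\,F(h_{-s},\tau^nh_s)\big\}~.$$
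The three pairs are the midpoint and the endpoints of a geodesic segment in $\cT\times\cT$. Hence $F$ has a non-convex sublevel set.

Suppose now that \eqref{eq:mixed} holds with a constant $\kappa$ instead of $2$. On a small square centered at the origin, the functions $f_n(s,t)=F_n(h_s,h_t)$ satisfy
$$2\,\partial_s\partial_tf_n\leq\kappa\,(\partial_s^2f_n+\partial_t^2f_n)~.$$
They are positive and convex in each variable, so they are bounded by their values at the four corners, and these values converge. By \eqref{eq:limit} and dominated convergence, $f_n$ tends to $\ell(h_s)\ell(h_t)$ in the sense of distributions. The limit therefore satisfies the same linear inequality. At the origin it reads $2\ell^2\leq\kappa(\ell^2+O(\ell^4))$, and so $\kappa\geq2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tm:psh}]
For $p>0$, \eqref{eq:test} gives $\cL(-\ell^{-p})(v)=p\,\ell^{-p}(1-p+O(\ell^2))$. So $-\ell^{-p}$ can be plurisubharmonic only if $p\leq1$.

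Let $\kappa>0$. As $\rho\to\infty$ we have $\log\tanh(\kappa\rho)\sim-2(F/A)^{-2\kappa}$. By \eqref{eq:limit},
$$n^{2\kappa}\log\tanh\big(\kappa\rho(h,\tau^nh^\star)\big)\longrightarrow-2A^{2\kappa}\big(\ell(h)\ell(h^\star)\big)^{-2\kappa}~.$$
These functions are negative, so the sub-mean value inequality passes to the limit by Fatou's lemma.

If $\log\tanh(\kappa\rho)$ is plurisubharmonic in each variable, we fix $h^\star$ and find that $-\ell^{-2\kappa}$ is plurisubharmonic. Hence $\kappa\leq1/2$. If it is plurisubharmonic on $\cT\times\cT$, we take $h^\star=h$ and find that $-\ell^{-4\kappa}$ is plurisubharmonic. Hence $\kappa\leq1/4$.
\end{proof}

\end{document}
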